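\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16.5cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
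\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hn}{\Hilb_{\mathrm{pt}}(\A^n)}
\newcommand{\Hplus}{\Hilb^{+}_{\mathrm{pt}}(\A^n)}

\begin{document}
\title{Trivial negative tangents in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jelisiejew proved that in characteristic zero a general point of a generically
reduced elementary component of the Hilbert scheme of points has trivial
negative tangents. We prove this in every characteristic, on an explicit open
set, and extend it to an inequality valid on all elementary components. We then
show that neither direction of the criterion holds point by point. A smooth
point of an elementary component can have nontrivial negative tangents. A
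non-homogeneous scheme with trivial negative tangents can be a smooth point of a
non-elementary component, or it can be smoothable. The last two examples correct
the criterion as originally stated.
\end{abstract}
{\small \textbf{MSC classes:} 14C05, 13D10, 13C40, 14G17}

\section{Introduction}

An irreducible component of the Hilbert scheme of points $\Hn$ is called
\emph{elementary} when each of its members is supported at one point. Every
other component is assembled from these~\cite{Iar73}. The first nontrivial
examples are due to Iarrobino and Emsalem~\cite{IE78}. Many recent ones, such as
those of~\cite{SS23, GGGL25}, were found with the following criterion of
Jelisiejew~\cite{Jel19}.

Let $R\subset\A^n$ be a finite subscheme supported at one point, which we move to
the origin. The tangent space $T_R=\Hom(I_R,\OO_R)$ of the Hilbert scheme contains
the partial derivatives $\partial_i$, and it contains the subspace
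$(T_R)_{\geq0}$ of maps that do not lower the order of vanishing. Put
\[
  \nu(R):=\dim_\kk T_R\big/\big((T_R)_{\geq 0}+\langle\partial_1,\ldots,\partial_n\rangle\big).
\]
The scheme $R$ has \emph{trivial negative tangents} if $\nu(R)=0$. The main
theorem of~\cite{Jel19}, Theorem~1.2 there, makes two assertions.
\begin{enumerate}[(I)]
\item If $R$ has trivial negative tangents, then all components through $[R]$
  are elementary.
\item In characteristic zero, $\nu$ vanishes at a general point of each
  generically reduced elementary component.
\end{enumerate}
That paper expects the assumption on the characteristic to be unnecessary. It
also asks whether (II) holds at all smooth points for the standard
grading~\cite[Example~4.10]{Jel19}. Both problems are parts of the following one.

\begin{question}
How far do trivial negative tangents characterize the points of elementary
components?
\end{question}

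We work over an algebraically closed field $\kk$ of any characteristic. Our first
result has no hypothesis on the characteristic or on reducedness, and it says
which points are general enough.

\begin{theorem}\label{thm:main}
Let $\cZ\subset\Hn$ be an elementary component, with its reduced structure. Let
$[R]$ be a smooth point of $\cZ$ such that $R$ has the same local Hilbert function
as a general member of $\cZ$. Then
\[
  \nu(R)\leq \dim_\kk T_R-\dim\cZ .
\]
In particular, if $\Hn$ is smooth at $[R]$, then $R$ has trivial negative tangents.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(1)]
\item In every characteristic, a generically reduced component of $\Hn$ is
  elementary if and only if its general point has trivial negative tangents.
\item Let $[R]$ be a smooth point of $\Hn$ given by a homogeneous ideal. Then $R$
  has trivial negative tangents if and only if the component through $[R]$ is
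  elementary and its general member has the Hilbert function of $R$.
\end{enumerate}
\end{corollary}

Both statements hold for any positive grading of the polynomial ring. The right
side of the inequality cannot be replaced by zero: in characteristic zero, the
generically non-reduced components found in~\cite{Jel24} have $\nu>0$ at a general
point. The condition on the Hilbert function cannot be omitted either. The next
two theorems refer to the standard grading, and the first of them answers the
question of~\cite[Example~4.10]{Jel19}.

\begin{theorem}[Theorem~\ref{thm:link}]\label{thm:B}
There is a smooth point of $\Hilb_{1016}(\A^8)$, given by a homogeneous ideal,
which lies on an elementary component and does not have trivial negative tangents.
\end{theorem}

Assertion (I) is true for homogeneous ideals, see Lemma~\ref{lem:torus}. For
general ideals it is false. It remains false at smooth points, and also when the
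first-order condition is replaced by its analogue of any finite order. Call a
deformation \emph{filtered} if its intersections with all infinitesimal
neighbourhoods of the origin are flat over the base.

\begin{theorem}[Theorems~\ref{thm:order} and~\ref{thm:smoothable}]\label{thm:C}
\begin{enumerate}[(1)]
\item For every $N\geq2$ there is a smooth point $[R]$ of some $\Hn$ with the
  following properties. The scheme $R$ is supported at the origin, and each of
  its deformations over an Artin ring $\Lambda$ with $\mm_\Lambda^N=0$ is a
  translate of a filtered one. In particular $R$ has trivial negative tangents.
  The unique component through $[R]$ is not elementary.
\item There is a smoothable subscheme of $\A^{585}$ of degree $9280$ which has
  trivial negative tangents.
\end{enumerate}
\end{theorem}

The proof of (I) in~\cite[Theorem~4.5]{Jel19} compares $\Hn$ with its
Bia\l{}ynicki-Birula decomposition $\Hplus$ through a map
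$\theta\colon\Hplus\times\A^n\to\Hn$. It uses the injectivity of the map of
obstruction spaces $T^2(R)_{\geq0}\to T^2(R)$, asserted in~\cite[\S2]{Jel19}. For a
homogeneous ideal this map is the inclusion of a direct summand. In general it is a
localization map, and Theorem~\ref{thm:C} shows that it can have a kernel.
Applications to homogeneous ideals are not affected. Neither is
\cite[Corollary~1.3]{Jel19}: there the source of $\theta$ is smooth, so the
surjectivity of $d\theta$ already makes $\theta$ smooth.

The difficulty in Theorem~\ref{thm:main} is that in characteristic $p$ the support
of a family can move inseparably, as it does for $x^p=t$. We show that this never
happens generically on a component. The total space of a family over a smooth base
is Cohen--Macaulay, so a fiber can be tilted inside it without losing flatness. If
the support is inseparable, then a suitable tilted fiber falls apart.
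Theorem~\ref{thm:B} combines this tilting with linkage. For Theorem~\ref{thm:C} we
add structure to a smoothable scheme which forces the smoothing parameter to be a
power of another parameter. We do not know whether one scheme can have the
properties in both parts of Theorem~\ref{thm:C}.

Section~\ref{sec:prelim} contains two general lemmas. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:sep} and Theorem~\ref{thm:B} in
Section~\ref{sec:link}. Sections~\ref{sec:sing} and~\ref{sec:ex} are independent of
each other and give the two parts of Theorem~\ref{thm:C}. No computer calculations
are used.

\section{Preliminaries}\label{sec:prelim}

Let $S=\kk[x_1,\ldots,x_n]$ be graded with $\deg x_i\geq0$. The grading is
\emph{positive} if all $\deg x_i>0$, and it is the standard one unless we say
otherwise. For $R$ supported at the origin, let $(\OO_R)_{\geq i}$ be the image of
$S_{\geq i}$ and let
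\[
 (T_R)_{\geq e}=\{\varphi\in T_R \mid \varphi(I_R\cap S_{\geq i})\subset(\OO_R)_{\geq i+e}
 \text{ for all } i\}.
\]
A vector field $\xi$ on $\A^n$ gives the element $f\mapsto\xi(f)$ of $T_R$. The
conormal module of a product splits, so
\begin{equation}\label{eq:product}
  T_{R\times R'}=(T_R\otimes\OO_{R'})\oplus(\OO_R\otimes T_{R'}).
\end{equation}

Deformations are embedded. Their bases $\Lambda$ are complete local Noetherian
$\kk$-algebras with residue field $\kk$. A deformation with coordinate ring $\cA$
is \emph{filtered} for the given grading if all $\cA/S_{\geq i}\cA$ are flat over
$\Lambda$. For a positive grading, all fibers of a filtered deformation are
supported at the origin and have the same Hilbert function. If the first-order
deformation given by $\varphi\in T_R$ is filtered, then $\varphi\in(T_R)_{\geq0}$.
Indeed, for $f\in I_R\cap S_{\geq i}$ the element $\varepsilon\varphi(f)$ vanishes
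in the flat $\kk[\varepsilon]$-module $\cA/S_{\geq i}\cA$, so
$\varphi(f)\in(\OO_R)_{\geq i}$.

We often use the following fact, proved by lifting a basis. Let $\Lambda'$ be a
finite free $\Lambda$-algebra and let $M$ be a finite $\Lambda'$-module which is
free over $\Lambda$. If $M\otimes_\Lambda\kk$ is free over
$\Lambda'\otimes_\Lambda\kk$, then $M$ is free over $\Lambda'$.

Suppose that $I_R$ is homogeneous and fix a monomial basis of $\OO_R$. The
subschemes with this basis form an affine open set $U\subset\Hn$. Its ring is
generated by the coefficients of the expansions $\mu=\sum_b c_{\mu,b}\,b$ of
monomials $\mu$ in the basis~\cite[Chapter~18]{MS05}. We grade this ring by
$\deg c_{\mu,b}=\deg b-\deg\mu$, so that the cotangent vectors of degree $e$ at
$[R]$ are dual to $(T_R)_e$. Let $U^+\subset U$ be cut out by the $c_{\mu,b}$ of
negative degree, or equivalently by all functions of negative degree. A deformation
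of a point of $U^+$ is filtered exactly when it lies in $U^+$. The next lemma is a
variant of the homogeneous case of~\cite[Theorem~4.5]{Jel19}; see also
\cite[Proposition~1.6]{JS19}.

\begin{lemma}\label{lem:torus}
Let $I_R$ be homogeneous. Let $f_1,\ldots,f_m$ be homogeneous functions on $U$ of
negative degree whose differentials form a basis of the dual of $(T_R)_{<0}$.
\begin{enumerate}[(1)]
\item The schemes $V(f_1,\ldots,f_m)$ and $U^+$ agree on a $\Gm$-stable open
  neighbourhood of $[R]$.
\item Suppose that $(T_R)_{<0}$ is spanned by vector fields with affine-linear
  coefficients. Then the completion of $U$ at $[R]$ is the product of the
  completion of $U^+$ and a formal affine space. Every deformation of $R$ becomes
  filtered after an affine change of coordinates. If the vector fields are
  constant, then a translation suffices.
\end{enumerate}
\end{lemma}
\begin{proof}
The cotangent space of $V(f)$ at $[R]$ lies in degrees $\geq0$. So a function of
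negative degree vanishes on every infinitesimal neighbourhood of $[R]$ in $V(f)$,
hence in the local ring. The locus where $V(f)$ and $U^+$ differ is closed and
$\Gm$-stable, which proves (1). For (2), choose vector fields $\xi_1,\ldots,\xi_m$
of the given kind that form a basis of $(T_R)_{<0}$, and put
$g_u=\mathrm{id}+\sum u_j\xi_j$. The equations $f_i(g_u^{-1}z)=0$ have invertible
Jacobian with respect to $u$, so they have a unique formal solution $u=u(z)$. The
map $z\mapsto(u(z),g_{u(z)}^{-1}z)$ is inverse to $(u,z)\mapsto g_uz$.
\end{proof}

The second lemma is the standard device of moving a system of parameters.

\begin{lemma}\label{lem:tilt}
Let $\II\subset\kk[[t,x]]$ define a deformation of $R$ over
$\kk[[t_1,\ldots,t_r]]$, and let $\kappa_i\in T_R$ be the image of
$\partial/\partial t_i$. Let $s=(s_1,\ldots,s_m)$ and
$g_1,\ldots,g_r\in(s)\,\kk[[s,x]]$. Then the substitution $t=g(s,x)$ in $\II$
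defines a deformation of $R$ over $\kk[[s]]$. Its tangent map sends
$\partial/\partial s_j$ to $\sum_i\frac{\partial g_i}{\partial s_j}(0,x)\,\kappa_i$.
\end{lemma}
\begin{proof}
The ring $(\kk[[t,x]]/\II)[[s]]$ is Cohen--Macaulay of dimension $r+m$. The elements
$t_i-g_i$ and $s_j$ generate the ideal $(t,s)$, so they form a regular sequence.
Hence the quotient by $(t-g)$ is finite and free over $\kk[[s]]$, with special
fiber $\OO_R$. The last claim is the chain rule.
\end{proof}

\section{Separability of the support}\label{sec:sep}

The following proposition applies to all components, elementary or not.

\begin{proposition}\label{prop:sep}
Let $\cZ\subset\Hn$ be an irreducible component with its reduced structure, and let
$Y\to\cZ$ be the universal family. Then $Y_{\red}\to\cZ$ is \'etale over a dense
open subset.
\end{proposition}
\begin{proof}
Let $r=\dim\cZ$. The scheme $Y$ has pure dimension $r$, and $Y_\red$ is generically
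smooth because $\kk$ is perfect. Choose a dense smooth open subset $B\subset\cZ$
which meets no other component, over which $Y_\red$ is a smooth $\kk$-scheme, and
over which the geometric fibers of $Y$ have a constant number of points.

Suppose that $Y_\red\to\cZ$ is not \'etale at a closed point $y$ over $b\in B$.
Write $\widehat\OO_{B,b}=\kk[[t_1,\ldots,t_r]]$ and center the coordinates $x$ at
$y$. The tangent space $T$ of $Y_\red$ at $y$ has dimension $r$. The map
$(dt,dx)\colon T\to\kk^r\oplus\kk^n$ is injective and $K=\ker dt$ is nonzero. Choose
a linear map $\ell\colon\kk^n\to\kk^r$ that takes $dx(K)$ isomorphically onto a
complement of $dt(T)$. Then the coefficient of $s^{\dim K}$ in
$\det(dt-s\,\ell\circ dx)$ is nonzero. So $dt-s\,\ell\circ dx$ is invertible over
$\kk((s))$.

The ring $\widehat\OO_{Y,y}$ is finite and free over $\kk[[t]]$. So is its quotient
$\widehat\OO_{Y_\red,y}$, being regular of dimension $r$. Apply Lemma~\ref{lem:tilt}
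to both rings, with $t=s\,\ell(x)$. We get finite flat families $Y'\supset Y''$ over
$\kk[[s]]$. The degree of $Y''$ is at least two, since its special fiber has
tangent space $K\neq0$. The generic fiber of $Y''$ contains the point $x=0$, and its
tangent space there is $\ker(dt-s\,\ell\circ dx)=0$. So this fiber has a second
point, and then the generic fiber of $Y'$ has at least two points.

Keeping the other connected components of $Y_b$ fixed, we obtain a deformation of
$Y_b$ whose generic fiber has more points than $Y_b$. But $B$ is an open subset of
the topological space $\Hn$, so this generic fiber is a point of $B$. This
contradicts the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the smooth locus of $\cZ$ and let $Y\to B$ be the universal family. As
$\cZ$ is elementary, the finite map $Y_\red\to B$ is bijective on geometric points.
By Proposition~\ref{prop:sep} it is birational. Since $B$ is normal, it is an
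isomorphism. Thus the support is given by a morphism $v\colon B\to\A^n$.

Let $Y^0$ be the translate of $Y$ by $-v$. The fiber dimensions of the sheaves
$\OO_{Y^0}/S_{\geq i}\OO_{Y^0}$ on $B$ take their generic values at $[R]$. Since $B$
is reduced, these sheaves are free near $[R]$. So the tangent map of the family
$Y^0$ at $[R]$ takes values in $(T_R)_{\geq0}$. The tangent maps of $Y$ and $Y^0$
differ by combinations of the $\partial_i$. Therefore the tangent space of $\cZ$,
which has dimension $\dim\cZ$, is contained in
$(T_R)_{\geq0}+\langle\partial_1,\ldots,\partial_n\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A general point of a generically reduced component is a smooth point of $\Hn$, and
a scheme with trivial negative tangents is by definition supported at one point.
So (1) follows from Theorem~\ref{thm:main}. In (2), one implication is
Theorem~\ref{thm:main}. The other is Lemma~\ref{lem:torus}(2), applied to the
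deformation over the complete local ring of $\Hn$ at $[R]$.
\end{proof}

\section{Linkage}\label{sec:link}

For $e\geq2$ let $R_e\subset\A^4$ be defined by the ideal
\[
 (z_1,z_2)^e+(z_3,z_4)^e+\Big(\sum_{i=0}^{e-1}(z_1z_3)^i(z_2z_4)^{e-1-i}\Big).
\]
By~\cite[Theorem~1.4]{Jel19} and its proof, $R_e$ has degree
$\binom{e+1}{2}^2-1$, has trivial negative tangents, and gives a smooth point of the
Hilbert scheme. Use coordinates $x_1,\ldots,x_4$ for $R_2$ and $y_1,\ldots,y_4$ for
$R_3$. Let $I$ be the ideal of $R=R_2\times R_3\subset\A^8$.

\begin{lemma}\label{lem:prod}
The point $[R]$ is smooth. For every deformation $\tilde I$ of $I$ over $\Lambda$
there are coordinates $x',y'$ of $\Lambda[[x,y]]$, congruent to $x,y$ modulo
$\mm_\Lambda$, such that $\tilde I\subset(x')^2+(y')^3$.
\end{lemma}
\begin{proof}
Consider the product of the universal deformations of $R_2$ and $R_3$. Its base is
a power series ring $\kk[[t]]$. By Lemma~\ref{lem:torus}(2) its ideal lies in
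$(x-v(t))^2+(y-w(t))^3$ for some $v,w$ vanishing at $t=0$. By~\eqref{eq:product} its
tangent vectors generate $T_R$ as an $\OO_R$-module. Apply Lemma~\ref{lem:tilt} with
$g_i=\sum_b s_{ib}\,b$, where $b$ runs over a monomial basis of $\OO_R$. The
resulting deformation has a smooth base and a surjective tangent map. Hence $[R]$
is smooth and every deformation is induced from this one. Take $x'=x-v(g)$ and
$y'=y-w(g)$.
\end{proof}

\begin{theorem}\label{thm:link}
Let $\fc=(x_1^2,\ldots,x_4^2,y_1^3,\ldots,y_4^3)$ and let $R'\subset\A^8$ be defined
by $I'=(\fc:I)$. Then $[R']$ is a smooth point on an elementary component of
$\Hilb_{1016}(\A^8)$, and $R'$ does not have trivial negative tangents.
\end{theorem}
\begin{proof}
The degree of $R'$ is $2^43^4-8\cdot35=1016$. We recall linkage in
families~\cite{PS74, Buc81}. Let $\tilde\fc\subset\Lambda[[x,y]]$ be generated by
lifts of the eight generators of $\fc$. The quotient by $\tilde\fc$ is finite and
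free over $\Lambda$. A lift $\lambda$ of a functional which is nonzero on the socle
gives it a perfect pairing $(f,g)\mapsto\lambda(fg)$, and the annihilator of an
ideal is its orthogonal complement. So $\tilde I\mapsto(\tilde\fc:\tilde I)$ is a
bijection between the deformations of $I$ and of $I'$ that contain $\tilde\fc$, and
it commutes with base change.

\emph{Smoothness.} Let $\Lambda'\to\Lambda$ be a surjection of Artin rings and let
$\tilde I'$ be a deformation of $I'$ over $\Lambda$. Choose
$\tilde\fc\subset\tilde I'$ and let $\tilde I$ be the link. By Lemma~\ref{lem:prod}
the ideal $\tilde I$ lifts to $\Lambda'$. Lift the generators of $\tilde\fc$ into
this lifted ideal and link back. The result lifts $\tilde I'$.

\emph{The component is elementary.} Let $\tilde I'$ be the deformation over the
complete local ring $\Lambda$ of the Hilbert scheme at $[R']$. Choose $\tilde\fc$ and
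$\tilde I$ as above, and $x',y'$ as in Lemma~\ref{lem:prod}. Give the $x'_j$ weight
$3$ and the $y'_j$ weight $2$, and let $F_i$ be the ideal generated by the monomials
of weight at least $i$. The generators of $\tilde\fc$ lie in $\tilde I\subset F_6$,
so they are congruent to $x_j'^2$ and $y_j'^3$ modulo $\mm_\Lambda F_6$. For large
$i$ every monomial in $F_i$ is divisible by one of these powers. Thus
$F_i\subset\tilde\fc+\mm_\Lambda F_i$, and Nakayama's lemma gives
$F_i\subset\tilde\fc\subset\tilde I'$. So the deformation is supported on the
section $x'=y'=0$.

\emph{A negative tangent.} Take the constant deformation of $I$ over
$\kk[\varepsilon]$, and deform $\fc$ inside it by replacing $y_1^3$ with
$y_1^3+\varepsilon x_1x_2$. The link is a tangent vector $\varphi\in T_{R'}$ with
$\varphi(y_1^3)=x_1x_2$. We have $x_1x_2\notin I'$, because $y_1y_2^2\in I$ and
$x_1x_2y_1y_2^2\notin\fc$. The ideal $I'$ is bihomogeneous in $x$ and $y$, so
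$\varphi$ has a nonzero component of bidegree $(2,-3)$. This component has total
degree $-1$ and is not a combination of partial derivatives.
\end{proof}

\section{Singularities and cleavings of high order}\label{sec:sing}

Fix $N\geq2$ and let
\[
  W=\Spec\kk[[s,t,c]]/(s^2-c^Ns,\ st,\ t^2-c^Nt).
\]
This is a flat family over $\kk[[c]]$ of subschemes of $\A^2$. Its generic fiber
consists of three points and its special fiber is $\Gamma=\Spec\kk[s,t]/(s,t)^2$. The
family is constant modulo $c^N$. We first realize $W$, up to smooth factors, as a
germ of the Hilbert scheme at a homogeneous point with trivial negative tangents.
Our example will be the restriction of the universal family to $\Gamma$.

The starting point is Vakil's theorem~\cite[Main Theorem~1.1]{Vak06}: every
singularity of finite type over $\mathbb Z$ occurs, up to smooth morphisms, on the
Hilbert scheme of smooth surfaces in $\PP^5$. The idea of transferring such
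singularities to finite schemes by truncation is due to Erman~\cite{Erm12}. The use
of a square-zero extension to remove negative tangents is due to
Jelisiejew~\cite{Jel20}, whose construction gives a retraction onto the chosen
singularity. We need a product decomposition, and we use a different module.

\begin{proposition}\label{prop:realize}
There is a homogeneous finite subscheme $R_0\subset\A^{n_0}$ with trivial negative
tangents such that the complete local ring $O$ of the Hilbert scheme at $[R_0]$
satisfies $O[[z']]\simeq\OO_W[[z]]$, for some finite sets of variables $z,z'$.
Moreover, the induced family over $W=V(z)$ is homogeneous.
\end{proposition}
\begin{proof}
\emph{Step 1: an ideal with a linear resolution.} Choose a surface $V_0\subset\PP^5$
at which the completed Hilbert scheme agrees with $W$ up to smooth factors. Let $r$
be the regularity of $\II_{V_0}$ and put $d=r+2$. Choose $h^0(\II_{V_0}(d-1))$
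points off $V_0$ that impose independent conditions on $H^0(\II_{V_0}(d-1))$. Let
$V$ be the union of $V_0$ with these points; this changes the germ of the Hilbert
scheme by a smooth factor. The sheaf $\II_V$ is $d$-regular and
$H^0(\II_V(d-1))=0$. So the saturated ideal $\fa\subset P=\kk[x_1,\ldots,x_6]$ of $V$
is generated in degree $d$ and has a linear resolution. It has height three, so
\begin{equation}\label{eq:grade}
  \Hom_P(\fa,P)=P,\qquad \Ext^1_P(\fa,P)=0 .
\end{equation}
Let $Y$ be the span of new variables, with an isomorphism $Y\to\fa_d$, written
$y\mapsto\bar y$. Let $K=\bigoplus K_i$ be the kernel of $P\otimes Y\to\fa$, graded
by the degree in $x$. We write elements of $K_1$ as $k=\sum_ax_ay_a$ with $y_a\in Y$.

We claim that for a general $p\in\kk^6$ the following holds:
\begin{equation}\label{eq:line}
 \text{if } v\in\kk^6 \text{ and } \textstyle\sum_a v_a\bar y_a(p)=0
 \text{ for all } k\in K_1, \text{ then } v\in\kk p .
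\end{equation}
Suppose not. Then these equations hold for all points $p'$ on the line through $p$
and $v$. So evaluation at $p$ factors through the fiber of $\fa$ at $p'$, which is
one-dimensional for $p'\notin V$. Hence the restriction of $\fa_d$ to the line is
spanned by one form, and the line meets $V$ in a scheme of length $d$. But a line
through a general point meets $V_0$ in length at most $r$ and contains at most one
of the added points. This proves~\eqref{eq:line}.

Let $\nn=(x_1,\ldots,x_6)$. Define $R_0$ by the ideal $\nn^3+(K_1)+(Y)^2$ of
$S=P\otimes\Sym Y$. Its coordinate ring is the square-zero extension
$P/\nn^3\oplus\fa/\nn^3\fa$. It is bigraded by the degrees in $x$ and $y$. For
$i\leq2$ its pieces of bidegree $(i,0)$ and $(i,1)$ are $P_i$ and $\fa_{d+i}$, so
identities in these pieces are identities of polynomials.

\emph{Step 2: tangent vectors.} Let $\varphi\in T_{R_0}$ have bidegree $(i,j)$ with
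$3i+4j<0$. We show that $\varphi$ is a combination of vector fields of the forms
$\partial/\partial x$, $\partial/\partial y$ and $x\,\partial/\partial y$. In
particular $R_0$ has trivial negative tangents. Only $-2\leq j\leq1$ can occur.

Let $j\in\{0,1\}$ and $i\leq-2$. Then $\varphi$ kills $K_1$ and $\Sym^2Y$ for degree
reasons. The syzygies of $\nn^3$ are linear, so $\varphi|_{P_3}$ defines a $P$-linear
map from $\nn^3$ to $P$ or to $\fa$. This map is multiplication by a polynomial $h$.
For $j=0$ we have $\deg h<0$. For $j=1$ we have $h\in(\fa:\nn^3)=\fa$ and $\deg h<d$.
In both cases $\varphi=0$.

Let $(i,j)=(-1,0)$. For $q\in P_2$ and $k\in K_1$ we have
\begin{equation}\label{eq:qk}
  q\,\varphi(k)=\textstyle\sum_a\varphi(qx_a)\,\bar y_a .
\end{equation}
For $q,q'\in P_2$ put $\Theta_a=q'\varphi(qx_a)-q\varphi(q'x_a)\in P$. Then
$\sum\Theta_a\bar y_a=0$ for all $k$, so by~\eqref{eq:line} the vector $(\Theta_a)$ is
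a polynomial multiple of $(x_a)$. Thus $q'\varphi(q\ell)\equiv q\varphi(q'\ell)$
modulo $\ell$, for every nonzero linear form $\ell$. Unique factorization in
$P/(\ell)$ gives a constant $v(\ell)$ with $\varphi(q\ell)\equiv v(\ell)q$ modulo
$\ell$ for all $q$. Reducing modulo two linear forms shows that $v$ is linear. After
subtracting the derivative in the direction $v$, we have $\ell\mid\varphi(q\ell)$.
Now the value of $\varphi$ on a product of three pairwise independent linear forms
is a quadric divisible by all three, so it is zero. Such products span $P_3$.
By~\eqref{eq:qk} also $\varphi(K_1)=0$, so $\varphi=0$.

Let $j=-1$ and $i\leq1$. For $k\in K_1$ and $y\in Y$ we have
$\varphi(k)\bar y=\sum_ax_a\varphi(y_ay)$. Dividing by a fixed $\bar y\neq0$, we see
that $\varphi|_{K_1}$ defines a $P$-linear map $K\to P$. By~\eqref{eq:grade} this map
extends to $P\otimes Y$. The extension is a combination of the $\partial/\partial y$
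with coefficients in $P_i$, and we subtract it. Then $\varphi(K_1)=0$, and
$\varphi|_{\Sym^2Y}$ defines a $P$-bilinear map $\fa\times\fa\to P$.
By~\eqref{eq:grade} we get $\varphi(yy')=h\bar y\bar y'$ with $h\in P$ of degree
$i-d<0$. So $\varphi=0$.

Let $j=-2$ and $i\leq2$. From $\varphi(yy')\bar y''=\varphi(yy'')\bar y'$ we get
$\varphi(yy')=h\bar y\bar y'$ for a single rational function $h$. As
$h\fa^2\subset P$, it is a polynomial, of degree $i-2d<0$. So $\varphi=0$.

\emph{Step 3: the local ring.} In this step we grade $S$ by $\deg x=3$ and
$\deg y=4$. By Step~2 and Lemma~\ref{lem:torus}(2), the ring $O$ is a power series
ring over the complete local ring of $U^+$. We have
\[
 S_7=P_1\otimes Y,\qquad S_8=\Sym^2Y,\qquad S_9=P_3,\qquad S_{10}=P_2\otimes Y,
\]
and $I_{R_0}=K_1\oplus S_8\oplus S_9\oplus K_2\oplus S_{\geq11}$. The ideal of a
filtered deformation contains $S_{\geq11}$. Modulo $S_{\geq 11}$ it is given by
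deformations $\tilde K_1$, $\tilde K_2$ of the subspaces $K_1$, $K_2$ and by the graph
of a linear map $\tilde K_1\oplus S_8\oplus S_9\to S_{10}/\tilde K_2$. Such data
define an ideal exactly when $P_1\tilde K_1\subset\tilde K_2$. Let $Q$ be the scheme
of pairs $(\tilde K_1,\tilde K_2)$ that satisfy this condition. Then $U^+$ is locally
a vector bundle over $Q$, and its zero section is a bihomogeneous family.

It remains to compare $Q$ with the Hilbert scheme of $\PP^5$. Let $B$ parameterize
subschemes $\tilde V$ near $V$ together with an isomorphism
$Y\to H^0(\II_{\tilde V}(d))$. By $d$-regularity, $B$ is smooth over the Hilbert
scheme of $\PP^5$, and taking syzygies defines a morphism $B\to Q$. We check that
this morphism is smooth at our point.

Let $(\tilde K_1,\tilde K_2)$ be a point of $Q$ over an Artin ring $\Lambda$. The map
$P_1\otimes\tilde K_1\to\tilde K_2$ is a surjection of free $\Lambda$-modules, so the
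linear syzygies among the elements of $K_1$ lift. They generate all syzygies, so
$\tilde\fa=(\Lambda\otimes P\otimes Y)/(\tilde K_1)$ is flat over $\Lambda$. Suppose
that over a quotient $\Lambda_0$ of $\Lambda$ our point comes from $B$. This gives a
graded map $\tilde\fa\otimes_\Lambda\Lambda_0\to\Lambda_0\otimes P$ which deforms the
inclusion of $\fa$. By~\eqref{eq:grade} it lifts to a graded map
$\tilde\fa\to\Lambda\otimes P$. The lift is injective modulo $\mm_\Lambda$, hence
injective with flat cokernel. It defines the required $\Lambda$-point of $B$.

So $Q$ agrees with $W$ up to smooth factors, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:order}
Let $R\subset\A^{n_0}\times\A^2$ be the restriction to $\Gamma\subset W$ of the family
from Proposition~\ref{prop:realize}. Then $[R]$ is a smooth point on a
non-elementary component. Every deformation of $R$ over an Artin ring $\Lambda$ with
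$\mm_\Lambda^N=0$ is a translate of a filtered one.
\end{theorem}
\begin{proof}
Denote by $w$ the coordinates on $\A^{n_0}$. The scheme $R$ is homogeneous for the
\emph{fiber grading}, given by $\deg w=1$ and $\deg s=\deg t=0$. Let $d_0=\deg R_0$
and $\delta=\dim O$.

\emph{Step 1.} Suppose that $\mm_\Lambda^N=0$ and that $\cA$ is a deformation of $R$
over $\Lambda$ which is homogeneous for the fiber grading. Its part $\cA_0$ of degree
zero is a deformation of $\Gamma\subset\A^2$. We claim that it is a translate of the
constant one.

The ring $\cA$ is free over $\cA_0$, so it gives a map $O\to\cA_0$. Extend this map
to $O[[z']]$ so that it lifts the given map to $\OO_\Gamma$, and restrict it to
$\OO_W$. The images $s',t',c'$ of $s,t,c$ reduce to $s,t,0$ modulo $\mm_\Lambda$.
Hence $c'^N=0$, and the equations of $W$ give $(s',t')^2=0$. The elements $1,s',t'$
form a basis of $\cA_0$. So there are $\alpha,\beta\in\mm_\Lambda$ with
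$s-\alpha,\,t-\beta\in(s',t')$, which proves the claim.

\emph{Step 2: smoothness.} Consider the restriction map
\[
  \rho\colon T_R\to\Hom_{\kk[s,t]}\big((s,t)^2,\OO_R\big).
\]
Since $\OO_R$ is free over $\OO_\Gamma$, the target has dimension $6d_0$. It lies in
fiber degrees $\geq0$, and its part of degree zero is the six-dimensional space
$T_\Gamma$. By Step~1 the image of $\rho$ in degree zero is spanned by $\partial_s$
and $\partial_t$. So $\rho$ has rank at most $6d_0-4$.

The kernel of $\rho$ consists of the flat families over
$\Gamma\times\Spec\kk[\varepsilon]$ that extend $R$, so it equals
$\Der_\kk(O,\OO_\Gamma)$. A derivation $\OO_W\to\OO_\Gamma$ sends $c$ to an arbitrary
element, and sends $s$ and $t$ to arbitrary elements of the maximal ideal. These
derivations form a space of dimension $7=3\dim W+4$. Each power series variable adds
$3$ to the dimension of the space of derivations. Therefore $\dim\ker\rho=3\delta+4$
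and
\[
  \dim T_R\leq3(\delta+2d_0).
\]

The family over $W$, viewed over $\kk[[c]]$, is a deformation of $R$. Its generic
fiber is a disjoint union of three generizations of $R_0$. The ring $O$ is
equidimensional, so each of the three moves in a family of dimension $\delta$ in
$\A^{n_0}$. Taking graphs of pairs of functions, we see that it moves in a family of
dimension $\delta+2d_0$ in $\A^{n_0+2}$. So $[R]$ lies on a non-elementary component
of dimension at least $3(\delta+2d_0)$. In particular $[R]$ is a smooth point.

\emph{Step 3: deformations of order less than $N$.} An element of $T_R$ of negative
fiber degree lies in $\ker\rho$. Modulo $(s,t)$ it is a negative tangent of $R_0$,
hence a combination of the $\partial/\partial w$. After subtracting this
combination we are left with $s\varphi_1+t\varphi_2$, where $\varphi_1,\varphi_2$ are
again negative tangents of $R_0$. So Lemma~\ref{lem:torus}(2) applies to the fiber
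grading.

Let $\cA$ be any deformation of $R$ over $\Lambda$, with $\mm_\Lambda^N=0$. The
conclusion is invariant under affine changes of coordinates, so we may assume that
$\cA$ is filtered for the fiber grading. Its associated graded ring is then a
homogeneous deformation of $R$, with degree zero part $\cA/(w)$. By Step~1, after a
translation in $s$ and $t$ we have
\begin{equation}\label{eq:constant}
  \cA/(w)=\Lambda[s,t]/(s,t)^2 .
\end{equation}

Now pass to the standard grading and put $G=R_0\times\Gamma$. Let $U$ be the chart
given by a monomial basis of $\OO_{R_0}$ multiplied by $1,s,t$. The point $[R]$ lies
in $U$, and $[G]$ is in the closure of its $\Gm$-orbit. The space $T_\Gamma$ is
concentrated in degree $-1$, so~\eqref{eq:product} gives
$(T_G)_{<0}=(T_{R_0})_{-1}\oplus T_\Gamma$. Apply Lemma~\ref{lem:torus}(1) to $G$. It
shows that near $[R]$ the scheme $U^+$ is cut out by functions of two kinds:
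\begin{itemize}
\item some functions of fiber degree $-1$;
\item the six coefficients of $s$ and $t$ in the expansions of $s^2$, $st$ and $t^2$.
\end{itemize}
The former vanish on $\cA$ because $\cA$ is filtered for the fiber grading. The latter
vanish by~\eqref{eq:constant}. So $\cA$ is filtered for the standard grading.
\end{proof}

\section{A smoothable example}\label{sec:ex}

The algebra of this section is a square-zero extension $C\oplus M$ of a smoothable
algebra $C$. The module $M$ obstructs all nontrivial negative tangents of $C$, but
it lifts along a smoothing of $C$ after a base change of degree two.

Let $D_\sigma=\kk[\sigma][x_1,x_2,x_3]/(x_ix_j-\delta_{ij}\sigma x_i)$. This is a flat
family of degree four, reduced for $\sigma\neq0$, with special fiber
$D=\kk[x]/(x)^2$. For a $\kk[\sigma]$-module $E$ with an endomorphism $T$ put
\[
 e=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
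 f=\begin{pmatrix}1&-T\\0&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}0&0\\1&\sigma\end{pmatrix}.
\]
The matrices $e$ and $f$ are idempotents on $E^2$, and $\beta^2=\sigma\beta$. So the
operators
\[
 x_1=e\otimes\beta,\qquad x_2=(1-e)\otimes\beta,\qquad x_3=f\otimes(\sigma-\beta)
\]
make $L(E,T):=E^2\otimes\kk^2$ into a $D_\sigma$-module. For $\sigma=0$ this module is
$E^2\oplus E^2$, in degrees $0$ and $1$. The element $x_1+x_2$ identifies the two
summands and $x_1+x_3$ acts as $e-f$. Hence in degree zero
\begin{equation}\label{eq:recover}
  \big((x_1+x_2)^{-1}(x_1+x_3)\big)^2=T .
\end{equation}
Fix $\tau\in\kk\setminus\{0,1\}$ and let $L$ be the graded $D$-module $L(\kk,\tau)$.
The three maps $x_i\colon L_0\to L_1$ have rank one, with distinct kernels and
distinct images.

\begin{lemma}\label{lem:L}
Let $X,X'\in\{D,L\}$. Then $\Ext^1_D(X,X')$ lies in degrees $\geq0$, the module
$\Hom_{\kk[x]}((x)^2,X)$ lies in degrees $\geq-1$, and $\Hom_D(L,D)$ and
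$\Hom_D(L\otimes_DL,X)$ lie in degrees $\geq1$.
\end{lemma}
\begin{proof}
The first syzygy module of $X$ lies in degree one and is killed by $(x)$, while $X'$
has no socle in degree zero. This proves the first claim.

Let $\varphi\colon(x)^2\to X$ have degree $-2$. For $l\neq j$ the element
$x_l\varphi(x_ix_j)=x_j\varphi(x_ix_l)$ lies in $x_lX_0\cap x_jX_0=0$. So
$\varphi(x_ix_j)$ is killed by two of the variables, and it is zero.

A nonzero map $L\to D$ of degree zero would be surjective, but $\dim L_1<\dim D_1$.
This also excludes bilinear maps $L\times L\to D$ of degree zero. An endomorphism of
$L$ of degree zero preserves three lines in the plane $L_0$, so it is scalar. Thus a
bilinear map $L\times L\to L$ of degree zero sends $(m,m')\in L_0\times L_0$ to
$\alpha(m)m'=\alpha'(m')m$, for some linear forms $\alpha,\alpha'$. This forces
$\alpha=0$.
\end{proof}

We now construct $M$. Put $\sigma=c^2$. Consider the twelve pairs $(p,q)$ of linear
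forms
\begin{equation}\label{eq:pairs}
 (x_i,x_i),\quad(x_i,x_{i+1}),\quad(x_i,\,x_{i+1}+x_{i+2}),\quad
 (x_i+x_{i+1},\,x_i+x_{i+2}),\qquad i\in\mathbb Z/3 .
\end{equation}
For each pair write $pq=\sigma g$ in $D_\sigma$, with $g$ linear. On the free module
with basis $u_0,\ldots,u_3$ over $D_{c^2}=D_\sigma\otimes_{\kk[\sigma]}\kk[c]$ define
\[
  Pu_0=pu_1+cu_2,\qquad Qu_1=qu_3,\qquad Qu_2=-cgu_3,
\]
with all other values zero. Then $PQ=QP=0$. Let $E$ be the direct sum of these
twelve modules. The module
\[
  \mathcal M^{(3)}=L\big(L(E,\tau+P),\ \tau+Q\big)
\]
has three commuting actions of $D_{c^2}$. The first two come from the two
applications of $L$, and the third comes from $E$. So it is a module over
$\mathcal C=D_{c^2}^{\otimes3}$, the tensor product being taken over $\kk[c]$. Define
$\mathcal M^{(1)}$ and $\mathcal M^{(2)}$ by permuting the three factors cyclically,
and let $\mathcal M$ be the sum of the three modules. Denote by $C$, $M$, $M^{(a)}$ the
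fibers at $c=0$, and let
\[
  A=C\oplus M,\qquad M^2=0 .
\]

Grade the vector space $M^{(3)}=\kk^4\otimes\kk^4\otimes E/cE$ by total degree, and
grade the other summands of $M$ in the same way. Each variable acts as the sum of an
operator of degree one and an operator of degree two. The operators of degree one
are obtained by setting $P=Q=0$. They define a graded module $\bar M$, which is a sum
of copies of
\[
  L\otimes L\otimes D,\qquad L\otimes D\otimes L,\qquad D\otimes L\otimes L .
\]
As $\bar M$ is generated in degree zero, the associated graded ring of the local ring
$A$ is $\bar A=C\oplus\bar M$. We have $\dim A=64+3\cdot16\cdot192=9280$ and
$\dim\bar M_0=576$. Write $A=\kk[x,y]/I$ and $\bar A=\kk[x,y]/\bar I$, where $x$ now
denotes the nine variables of $C=\kk[x]/I_C$ and $y$ is a basis of $\bar M_0$.

\begin{lemma}\label{lem:graded}
\begin{enumerate}[(1)]
\item The module $\Hom(I_C,C)$ lies in degrees $\geq-1$. An element of degree $-1$
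  sends the quadrics in each group of three variables to linear forms in the same
  group.
\item Let $\varphi\colon\bar I\to\bar A$ have bidegree $(i,j)$ in $(x,y)$, with
  $i+j<0$. If $j=0$, assume that $\varphi(I_C)=0$. Then $\varphi$ is a linear
  combination of the $\partial/\partial y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over each factor of $C$, both $C$ and $\bar M$ are sums of copies of $D$ and $L$
generated in non-negative degrees. So Lemma~\ref{lem:L} gives (1), and it shows that
$\Hom(I_C,\bar M)$ lies in degrees $\geq-1$. Any two of the three types of summands of
$\bar M$ have an $L$ in a common position. Lemma~\ref{lem:L} and the K\"unneth formula
therefore give
\[
 \Ext^1_C(\bar M,\bar M)_{<0}=\Ext^1_C(\bar M,C)_{\leq0}
 =\Hom_C(\bar M\otimes_C\bar M,\bar M)_{\leq0}=\Hom_C(\bar M,C)_{\leq1}=0 .
\]
Let $F$ be the free $C$-module on the $y$ and let $\Omega=\ker(F\to\bar M)$. The ideal
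$\bar I$ is generated by $I_C$, by lifts of $\Omega$ and by $(y)^2$, so
$-2\leq j\leq1$.

For $j=1$, the map $\varphi$ is determined by a map $I_C\to\bar M$ of degree $\leq-2$,
which is zero. For $j=0$ it is determined by a map $\Omega\to\bar M$ of negative
degree. This map extends to $F$, so it is zero. For $j=-1$, the induced map
$\Omega\to C$ has degree $\leq0$, so it extends to $F$. After subtracting a combination
of the $\partial/\partial y$ we may assume that it vanishes. Then $\varphi$ is given by
a bilinear map $\bar M\times\bar M\to\bar M$ of degree $\leq0$, which is zero. For
$j=-2$ it is given by a bilinear map $\bar M\times\bar M\to C$ of degree $\leq1$, which
is zero.
\end{proof}

The ideal $I$ is not homogeneous in $x$, but it is homogeneous in $y$.

\begin{lemma}\label{lem:kill}
Let $\varphi\in\Hom(I,A)$ have degree zero in $y$. Then the part of negative degree of
$\varphi|_{I_C}\colon I_C\to C$ is a linear combination of the $\partial/\partial x$.
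\end{lemma}
\begin{proof}
By Lemma~\ref{lem:graded}(1) and symmetry, it suffices to treat the component
$\psi\colon\Sym^2D_1\to D_1$ that belongs to the third factor. The module $M^{(3)}$ is
bigraded by the degrees in the first two groups of variables. Restrict $\varphi$ to
$I_C$ and to the relations of $M^{(3)}$, project the latter values to $M^{(3)}$, and
take the components of bidegree $(0,0)$. We obtain a bigraded
$\kk[\varepsilon][x]$-module $\tilde M$ which is flat over $\kk[\varepsilon]$ and lifts
$M^{(3)}$. The third group of variables acts on it through the deformation $\tilde D$
of $D$ given by $\psi$.

In each of the first two groups of variables, $x_1+x_2$ maps the part of $\tilde M$ of
degree zero in that group isomorphically onto the part of degree one, since it does
so modulo $\varepsilon$. So the left side of~\eqref{eq:recover} defines two commuting
$\tilde D$-linear endomorphisms $\tau+\tilde P$ and $\tau+\tilde Q$ of $\tilde M_{0,0}$.
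This is a free $\tilde D$-module lifting $(E/cE)^4$, and $\tilde P,\tilde Q$ lift $P,Q$.

Lift the basis and write $\tilde P=P+\varepsilon P'$ and $\tilde Q=Q+\varepsilon Q'$. In
the block of a pair $(p,q)$ we have $c=0$, so the only nonzero entries of $P$ and $Q$
are $P_{10}=p$ and $Q_{31}=q$. The entry $(3,0)$ of
$\tilde Q\tilde P-\tilde P\tilde Q$ is therefore
\[
  \varepsilon\big(-\psi(pq)+qP'_{10}+pQ'_{31}\big).
\]
It vanishes, so $\psi(pq)\in\langle p,q\rangle$ for all pairs in~\eqref{eq:pairs}.

The pairs of the second type give $\psi(x_ix_j)=a_{ij}x_j+a_{ji}x_i$ for $i\neq j$. The
pairs of the third type show that $a_{ij}=a_i$ does not depend on $j$. Subtract
$\sum a_i\partial_i$ from $\psi$. This preserves all twelve conditions, and now
$\psi(x_ix_j)=0$ for $i\neq j$. The pairs of the first and fourth types give
$\psi(x_i^2)\in\langle x_i\rangle\cap\langle x_i+x_{i+1},\,x_i+x_{i+2}\rangle=0$.
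\end{proof}

\begin{theorem}\label{thm:smoothable}
The scheme $R=\Spec A\subset\A^{585}$ is smoothable and has trivial negative tangents.
\end{theorem}
\begin{proof}
The algebra $\mathcal C\oplus\mathcal M$ is free over $\kk[c]$, and near $c=0$ it is
generated by $x$ and $y$. For $c\neq0$ the fiber of $\mathcal C$ is $\kk^{64}$. So the
fiber of $\mathcal C\oplus\mathcal M$ is a product of local algebras whose maximal
ideals have square zero. These are defined by monomial ideals, so they are
smoothable. Hence $R$ is smoothable.

Let $\varphi\in T_R$. By Lemma~\ref{lem:kill}, after subtracting a combination of the
$\partial/\partial x$, we may assume that the map $I_C\to A/M=C$ induced by $\varphi$ has
no part of negative degree. Since $\varphi(I^2)=0$, we have $\varphi\in(T_R)_{\geq m}$
for some integer $m$. Suppose that $m<0$. On associated graded modules, $\varphi$
induces a map $\bar I\to\bar A$ of total degree $m$, whose component of degree zero in
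$y$ kills $I_C$. By Lemma~\ref{lem:graded}(2) this map is a combination of the
$\partial/\partial y$. Subtracting that combination does not change $\varphi|_{I_C}$, and
it moves $\varphi$ into $(T_R)_{\geq m+1}$. After finitely many steps we reach
$(T_R)_{\geq0}$. So $\nu(R)=0$.
\end{proof}

\end{document}
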